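\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\varGamma}
\newcommand{\Si}{\varSigma}
\newcommand{\Th}{\varTheta}
\begin{document}
\title{Geography and moduli of regular surfaces\\ having non-trivial torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a regular minimal complex surface of general type with non-trivial
torsion, the number $3c_1^2-8\chi+16$ is non-negative. We show that it is
never $1$ or $3$, and that there is no further restriction on the invariants
in the range $c_1^2\le 8\chi-8$. We also classify all such surfaces with
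$c_1^2\le 3\chi-5$, for every $\chi$, and list the connected components of
their moduli spaces. Each component is irreducible and unirational, and we
compute its dimension and the fundamental group of its members. On the line
$c_1^2=2\chi-1$ these statements reduce to theorems of Murakami.
\end{abstract}

\section{Introduction}

A regular surface of general type lying very close to the Noether line has no
torsion in its Picard group. It is natural to ask exactly where torsion first
appears, and which surfaces carry it.

Exact answers are known on the first two lines where it appears. Ciliberto and
Mendes Lopes \cite{CM} proved that torsion on the line $c_1^2=2\chi-2$ forces
$\chi\le5$; for descriptions of the surfaces see \cite{CM} and \cite{BC}.
Murakami \cite{Mu} proved that $2$-torsion on the line $c_1^2=2\chi-1$ forces
$\chi\le4$. He described the surfaces with $\chi=4$, and showed that their
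moduli space is a unirational variety of dimension $29$. For general
invariants, the inequality $3c_1^2\ge8(\chi-2)$ and the role of hyperelliptic
pencils of genus $3$ go back to Xiao \cite{X1}. Mendes Lopes and Pardini
\cite{MP1,MP2} studied the groups that can occur when $c_1^2\le3\chi$.

In this paper we extend Murakami's theorems from a line to a region.
Theorem~\ref{thm:geo} determines the invariants of regular surfaces with
torsion in the range $c_1^2\le8\chi-8$. It gives the sharp bound for $\chi$ on
every line $c_1^2=2\chi+n$, and it places the pairs $(\chi,c_1^2)=(5,9)$ and
$(6,11)$ excluded in \cite{Mu} in two infinite series of gaps.
Theorems~\ref{thm:str} and~\ref{thm:mod} describe the surfaces and their
moduli for $c_1^2\le3\chi-5$. Besides fibrations of genus $3$ with double
fibers, we find one series of fibrations of genus $2$ and fifteen sporadic
families. We do not treat existence for $c_1^2>8\chi-8$, and the surfaces with
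$c_1^2=2\chi-1$ and $\chi\le3$ lie outside the range of the classification.

As in \cite{Mu}, we study the canonical map of an unramified double cover
$Y\to X$. The fixed point and parity arguments of Lemma~\ref{lm:free} are
adapted from that paper. In place of a classification of canonical images by
degree, we use adjunction on the quotient of $Y$ by its canonical involution.
This gives one numerical identity, akin to those in \cite{X1} and \cite{RM},
from which the list is read off.

Section~\ref{sec:st} contains the statements. Sections~\ref{sec:two}
and~\ref{sec:one} treat the cases where the canonical map of $Y$ has degree
$2$ and $1$. Section~\ref{sec:mod} is devoted to the moduli spaces, and
Section~\ref{sec:ex} to the existence part of Theorem~\ref{thm:geo}.
\medskip

{\sc Notation and Terminology}

We work over $\mathbb{C}$. The torsion part of $\mathrm{Pic}(X)$ is
$\mathrm{Tors}(X)$. Linear and numerical equivalence are written $\sim$ and
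$\equiv$. A ruling is a fibration over $\PP^1$ with general fiber
$\G\simeq\PP^1$. A curve is vertical if it lies in fibers, and an irreducible
curve is horizontal otherwise. The Hirzebruch surface $\Si_d$ has minimal
section $\varDelta_0$, and on $\Si_0$ we write $(m;n)=m\varDelta_0+n\G$. The
centers of a birational morphism of smooth surfaces are the points blown up,
infinitely near ones included. Divisors and their total transforms have the
same name. Negligible singularities of a curve are the simple (ADE) ones. A
linear system is free if it has no base point. Moduli spaces carry the reduced
structure.

\section{Statement of the main theorems}\label{sec:st}

Throughout the paper we put
\[
 \delta=3c_1^2-8\chi+16 .
\]

\begin{theorem}\label{thm:geo}
Let $X$ be a regular minimal surface of general type with non-trivial
algebraic fundamental group, for instance with $\mathrm{Tors}(X)\ne0$. Then
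\[
 \delta\ge0,\qquad \delta\ne1,\qquad \delta\ne3 .
\]
Conversely, any integers $\chi$, $c_1^2$ with $0<c_1^2\le8\chi-8$ that satisfy
these conditions are the invariants of a regular minimal surface of general
type with non-trivial $2$-torsion.
\end{theorem}

\begin{corollary}
If $X$ is as above and $c_1^2=2\chi+n$, then $\chi\le(3n+16)/2$ for even $n$,
and $\chi\le(3n+11)/2$ for odd $n$. For every $n\ge-2$ the bound is attained
by a surface with non-trivial $2$-torsion.
\end{corollary}

\begin{theorem}\label{thm:str}
Let $X$ be as in Theorem~\ref{thm:geo}, and assume $c_1^2\le3\chi-5$. Then $X$
is of one of the following types.

{\rm I)} $X$ has a hyperelliptic fibration $X\to\PP^1$ of genus $3$ with
exactly $c+2$ double fibers, where $c\ge0$. The hyperelliptic involution has
$b+2c+4$ isolated fixed points with $b\ge0$, and $\delta=2a+5b+8c$ with an
integer $a\ge0$. We call $(a,b,c)$ the indices.

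{\rm II)} $(\chi,c_1^2)=(2k-1,6k-8)$ with $k\ge3$, and $X$ is the minimal model
of the fibration of genus $2$
\[
 y^2=w(w^4+\alpha w^3+\beta w^2+\gamma p^2w+p^4),
\]
where $\alpha,\beta,\gamma,p$ are binary forms of degrees $2k,4k,2k,2k$.

{\rm III)} $X$ has an unramified double cover which is the minimal model of a
double cover of $\Si_d$ or $\PP^2$. The branch curve and its non-negligible
singularities, possibly infinitely near, are as in one of the following cases.
\begin{itemize}
\item[$1)$] A member of $|-6K_{\Si_d}+4l\G|$ with $2n_4$ quadruple points,
$2n_6$ sextuple points and $2n_3$ points of type $[3,3]$. Here
$l,n_3,n_4,n_6\ge0$ and $l+n_4+n_6+2n_3\le2$, which gives eleven
possibilities, and
\[
 \chi=13+5l-n_3-n_4-3n_6,\qquad c_1^2=32+16l-n_3-2n_4-8n_6 .
\]
\item[$2)$] A plane curve of degree $16$ with four collinear quadruple points.
Here $(\chi,c_1^2)=(9,21)$.
\item[$3)$] The same with two further quadruple points. Here
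$(\chi,c_1^2)=(8,19)$.
\item[$4)$] A plane curve of degree $20$ with an $8$-fold point and three
quadruple points, all collinear. Here $(\chi,c_1^2)=(14,37)$.
\item[$5)$] A curve of class $(10;10)$ on $\Si_0$ with five quadruple points on
the diagonal. Here $(\chi,c_1^2)=(6,13)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:mod}
Fix integers with $0<c_1^2\le3\chi-5$, and let $\mathcal{M}$ be the coarse
moduli space of regular minimal surfaces of general type with these invariants
and non-trivial torsion. Every connected component of $\mathcal{M}$ is
irreducible and unirational. The components are exactly the following.

{\rm i)} One component for each solution of $2a+5b+8c=\delta$ in non-negative
integers. It contains all surfaces of type {\rm I} with indices $(a,b,c)$, and
has dimension $6\chi+8-2a-3b-3c$. Its members have
\[
 \pi_1\simeq\langle g_1,\dots,g_{c+2}\mid g_i^2,\ g_1\cdots g_{c+2}\rangle,
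 \qquad \mathrm{Tors}\simeq(\ZZ/2)^{c+1}.
\]

{\rm ii)} If $c_1^2=3\chi-5$ and $\chi\ge5$ is odd, one component of dimension
$5\chi+5$ whose general member is of type {\rm II}.

{\rm iii)} If $(\chi,c_1^2)$ is one of the fifteen pairs in {\rm III)}, one
component whose general member is of type {\rm III}. Its dimension is
$82+26l-9n_3-8n_4-19n_6$ in case $1)$, and $56$, $48$, $82$, $37$ in cases
$2)$, $3)$, $4)$, $5)$.

The surfaces in {\rm ii)} and {\rm iii)} have $\pi_1\simeq\ZZ/2$.
\end{theorem}

\begin{remark}
On the line $c_1^2=2\chi-1$ we have $\delta=13-2\chi$, so $\chi\le4$. For
$\chi=4$ the only indices are $(0,1,0)$, and the dimension is $29$, as in
\cite{Mu}. On the next line $c_1^2=2\chi$ the bound is $\chi\le8$. There is one
component for each of $\chi=6,7,8$, and there are two for $\chi=5$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:str} fails for $c_1^2=3\chi-4$. Four general quadrics of the
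form $q(x_0,x_1,x_2)+q'(y_0,\dots,y_3)$ cut out a smooth, simply connected,
canonically embedded surface in $\PP^6$, on which $(x,y)\mapsto(x,-y)$ acts
freely. The quotient has $(\chi,c_1^2)=(4,8)$, and its double cover has no
hyperelliptic pencil.
\end{remark}

Unless stated otherwise, $X$ satisfies the assumptions of
Theorem~\ref{thm:str} until the end of Section~\ref{sec:mod}. We put
\[
 j=3\chi-5-c_1^2\ge0,\qquad\text{so that}\qquad \delta=\chi+1-3j .
\]

\begin{proposition}\label{pr:deg}
Let $Y\to X$ be a connected unramified Galois cover of degree $n\ge2$. Then
the canonical map $\varPhi_{K_Y}$ either has degree $2$ onto a birationally
ruled surface, or is birational. In the second case $n=2$ and $q(Y)=j=0$.
\end{proposition}

Proof. We have $K_Y^2=3p_g(Y)+3-3q(Y)-n(5+j)\le3p_g(Y)-7$, with equality only
if $n=2$ and $q(Y)=j=0$. A minimal surface of general type with $K^2<3p_g-7$
has canonical map of degree $2$ onto a ruled surface
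\cite[Th\'eor\`eme 5.5]{Be}. In the case of equality, $|K_Y|$ is not composed
with a pencil \cite[Theorem 1.1]{Ho}. The image has degree at least
$p_g(Y)-2$, and at least $2p_g(Y)-4$ unless it is ruled \cite[\S1]{Be}. This
gives the assertion. \qed

\section{The case $\deg\varPhi_{K_Y}=2$}\label{sec:two}

\subsection{Double covers of rational surfaces}

Let $S$ be a minimal surface of general type with an involution that has
rational quotient and $t$ isolated fixed points. A \emph{presentation} of $S$
is a triple $(W,B,N)$ with the following properties. The surface $W$ is smooth
and rational, $N$ is a sum of $t$ disjoint $(-2)$-curves, and $B$ is a reduced
curve with at most negligible singularities, disjoint from $N$. Moreover
$B+N\sim2L$, and $S$ with its involution is obtained from the minimal
desingularization of the double cover branched along $B+N$ by contracting the
$(-1)$-curves over $N$. We get a presentation by blowing up the isolated fixed
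points and taking the quotient.

The divisors $D=2K_W+B$ and $2K_S$ have the same pull-back. Hence $D$ is nef
and big, and the double cover formulas read
\begin{equation}\label{eq:dc}
 D^2=2K_S^2,\qquad BD=8\chi(\OO_S)-16+2t .
\end{equation}
Let $E$ be a $(-1)$-curve with $DE=0$. Then $BE=2$, so $NE$ is even. The curves
orthogonal to $D$ form a negative definite configuration, so $NE=0$.
Contracting $E$ therefore gives another presentation. We call a presentation
\emph{minimal} if there is no such $E$. In that case $W$ is the minimal
desingularization of the quotient of the canonical model of $S$.

For a birational morphism $\rho:W\to W'$ onto a smooth surface, we denote by
$e_i$ the total exceptional divisors of the centers, and put $d_i=De_i$. Thus
$Be_i=d_i+2$. We write $K'$, $B'$, $N'$, $L'$, $D'$ for the direct images of
$K_W$, $B$, $N$, $L$, $D$.

\begin{lemma}\label{lm:pairs}
Assume that $0<d_i<\tau$ for all $i$ and that $D'+\tau K'\equiv\nu\G$. Here
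either $\nu=0$, or $\G$ is the fiber of a ruling, and $N$ is vertical if
$\nu<0$. Then the centers with odd $d_i$ split into pairs $(p,p')$, with equal
values of $d_i$, such that the difference $e-e'$ of their exceptional divisors
is a component of $N$. The other components of $N$ are disjoint from the
exceptional locus, and are vertical if $\nu\ne0$.
\end{lemma}

Proof. Each component $N_0$ of $N$ is orthogonal to
$D+\tau K_W\equiv\nu\G+\sum(\tau-d_i)e_i$. If $N_0$ is not contracted, it is
non-negative on every term, hence orthogonal to every term. If it is
contracted, it has the form $e-e'$, and then $De=De'$. Disjoint components give
disjoint pairs. Finally $(B+N)e_i$ is even, so $d_i$ is odd exactly when
$Ne_i$ is odd. \qed\medskip

We call such a pair an \emph{odd pair}. For $d_i=1$ it is a $[3,3]$-point of
$B'$.

We need two standard facts on rulings. First, suppose that $-K$ is non-negative
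on all vertical curves of a smooth surface. Then a singular fiber is of one of
two kinds. A fiber of \emph{kind A} is a reduced chain with $(-1)$-curves at
both ends and $(-2)$-curves in between. A fiber of \emph{kind D} has one
$(-1)$-curve, and all its other components are $(-2)$-curves. Two of the
latter, $N_1$ and $N_2$, have multiplicity $1$, and all other components have
multiplicity $2$. It arises from a fiber $N_1+2E+N_2$ by blowing up points off
$N_1+N_2$.

Second, consider a rational surface with at most quotient singularities and
with a ruling. For a divisor $C$ put $h=C\G/2$ and $x=-KC$, and let $v$ be the
projection of $C$ to the negative definite space $\langle K,\G\rangle^\perp$.
Then $C\equiv-hK+\frac12(x-hK^2)\G+v$, so
\begin{align}
 C_1C_2&=h_1x_2+h_2x_1-h_1h_2K^2+v_1v_2,\label{eq:prod}\\
 C(C+K)&\le(2h-1)x-h^2K^2,\label{eq:hodge}
\end{align}
with equality in (\ref{eq:hodge}) only if $v=0$.

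\subsection{The action of the Galois group}

In this subsection and the next, $Y\to X$ is an unramified double cover with
$q(Y)=0$ and $\deg\varPhi_{K_Y}=2$, and $\iota$ is its covering involution. The
canonical involution of $Y$ has rational quotient and commutes with $\iota$.
Let $(W,B,N)$ be the corresponding minimal presentation of $Y$. Then $\iota$
acts non-trivially on $W$. By (\ref{eq:dc}),
\[
 D(D+6K_W)=4D^2-3BD=-32-16j-6t .
\]
So the largest $\tau$ for which $D+\tau K_W$ is pseudo-effective satisfies
$0<\tau<6$.

A curve on which $D+\tau K_W$ is negative is a $(-1)$-curve. Contracting such
curves repeatedly, we obtain $\rho:W\to W'$ with $D'+\tau K'$ nef and
$d_i<\tau$. Each $e_i$ contains a $(-1)$-curve of $W$, so $d_i>0$. The negative
part of the Zariski decomposition of $D+\tau K_W$ is $\sum(\tau-d_i)e_i$. Hence
$\iota$ acts on $W'$ and permutes the centers. Since $\tau$ is maximal,
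$D'+\tau K'$ is not big. By the rationality and base point free theorems,
\[
 D'+\tau K'\equiv\nu\G,\qquad B'\equiv-(\tau+2)K'+\nu\G,
\]
where either $\nu=0$, or $\nu>0$ and $\G$ is the fiber of an $\iota$-invariant
ruling. Thus Lemma~\ref{lm:pairs} applies. Put $\kappa=K'^2$. Expanding
$D(D+6K_W)$, we obtain the identity on which the classification rests:
\begin{equation}\label{eq:key}
 \tau(6-\tau)\kappa+4\nu(3-\tau)=32+16j+6t+\sum d_i(6-d_i).
\end{equation}

A \emph{fixed curve} will mean an irreducible curve fixed pointwise by $\iota$.
Let $A$ be the sum of the fixed curves of $W'$, and let $s$ be the number of
centers fixed by $\iota$.

\begin{lemma}\label{lm:free}
{\rm i)} The fixed locus of $\iota$ on $W$ does not meet $B+N$.

{\rm ii)} $LC$ is even for every $\iota$-invariant divisor class $C$ on $W$.

{\rm iii)} No component of $N$ is invariant, and every fixed center has
$d_i=2$.

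{\rm iv)} A fixed curve $A_0$ of $W'$ passes through exactly $B'A_0/4$ centers.
The fixed curves contracted by $\rho$ are $(-2)$-curves, and if $s_0$ is their
number, then $s=B'A/4+2s_0$.
\end{lemma}

Proof. Let $f:\tilde Y\to W$ be the desingularized double cover. The action of
$\iota$ on $\tilde Y$ is free. The fiber of $f$ over a point of $B+N$ is a
point or a tree of smooth rational curves, and has no free involution. This
proves i).

For ii), represent $C$ by an invariant divisor. Then $f^*C$ is the pull-back of
a divisor on $\tilde Y/\iota$. Hence
$f^*C(f^*C+K_{\tilde Y})=2(C^2+K_WC+LC)$ is divisible by $4$, and $LC$ is even.

The first part of iii) follows from i). Consequently a fixed center belongs to
no odd pair, and $d_i+2=2Le_i$ is divisible by $4$. Since $0<d_i<6$, we get
$d_i=2$.

The strict transform of a fixed curve is orthogonal to $B$, and $Be_i=4$ for
each center on it. This gives the first part of iv). The blowing-up of a fixed
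center creates a fixed curve exactly when the center is an isolated fixed
point. By the same count, that curve then carries exactly one further center.
Every other fixed center lies on exactly one fixed curve, and iv) follows.
\qed\medskip

Let $t'$ be the number of components of $N'$; it is even. We count the
component of $N$ belonging to an odd pair together with that pair. Then the
right hand side of (\ref{eq:key}) is the sum of $32+16j+6t'+8s$ and of the
following terms:
\begin{itemize}
\item $16$ for each orbit of two centers with even $d_i$;
\item $32$ for each orbit of two odd pairs with $d_i=1$ or $5$;
\item $48$ for each orbit of two odd pairs with $d_i=3$.
\end{itemize}

\begin{lemma}\label{lm:three}
If $\nu=0$, then $N'=0$. In any case one of the following holds: $W'=\PP^2$;
$W'=\Si_0$ and $\iota$ exchanges the two rulings; $W'$ has an invariant ruling
with fiber $\G$ for which $N'$ is vertical, and $\tau=2$ or $4$.
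\end{lemma}

Proof. For an invariant ruling with $N'$ vertical, $L'\G=\tau+2$ is even by
Lemma~\ref{lm:free}, so $\tau=2$ or $4$. We may therefore assume $\nu=0$. Then
(\ref{eq:key}) gives $9\kappa\ge32+6t'$, and in particular $\kappa\ge4$. Also
$t'\le9-\kappa$, the rank of $K'^\perp$.

Suppose $t'\ge2$. Then $t'=2$ and $5\le\kappa\le7$. So $W'$ contains a
$(-1)$-curve, and $\tau$ is an integer. If $\tau$ is even, then $N'\sim2M$ with
$M(M+K')=-1$, which is absurd. If $\tau$ is odd, then $K'+N'$ is divisible by
$2$ and has square $\kappa-4$, which is absurd too. Hence $N'=0$.

The assertion is now clear for $\kappa\ge8$, so let $\kappa\le7$. Intersecting
$B'\sim2L'$ with a $(-1)$-curve shows that $\tau=2$ or $4$. Then $\kappa$ is
even. For $\tau=4$ this holds because $L'K'=-3\kappa$ is even. For $\tau=2$ it
follows from (\ref{eq:key}) modulo $16$, since $s=0$.

By \cite[Theorem 1.4]{BB}, an equivariantly minimal rational surface with an
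involution and with $K^2\ge3$ has an invariant ruling, or is $\PP^2$, or is
$\Si_0$ with the rulings exchanged. Suppose that $W'$ maps equivariantly to
$\PP^2$. The number of centers of this map is odd, so some fixed point of
$\PP^2$ is blown up. The lines through it give an invariant ruling. Suppose
that $W'$ maps equivariantly to $\Si_0$ with the rulings exchanged. If a point
of the diagonal is blown up, then $W'$ also maps equivariantly to $\PP^2$.
Otherwise two points $(x,y)\ne(y,x)$ are blown up, and the curves of class
$(1;1)$ through them give an invariant ruling. \qed

\subsection{The list of branch curves}

\begin{proposition}\label{pr:list}
Under the assumptions above, either $X$ has a hyperelliptic fibration of genus
$3$ over $\PP^1$ with at least two double fibers, or $X$ is of type {\rm II} or
{\rm III}.
\end{proposition}

Proof. We go through the cases of Lemma~\ref{lm:three}.

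\emph{Case 1: $W'=\PP^2$.} Let $n$ be the number of centers on the line $A$.
Then $4n=\deg B'=3(\tau+2)$. A fixed center exists, so $2<\tau<6$, and $n=4$ or
$5$. The left hand side of (\ref{eq:key}) is $80$ for $n=4$ and $56$ for $n=5$,
while the right hand side is at least $32+8n$. So $n=4$. Either $j=1$ and there
is no other center, or $j=0$ and there are two more centers, both with $d_i=2$.
These are cases 2) and 3) of type III.

\emph{Case 2: $W'=\Si_0$ with the rulings exchanged.} The diagonal $A$ carries
$\tau+2$ centers, so $\tau$ is an integer greater than $2$. By (\ref{eq:key}),
$8\tau(6-\tau)\ge32+8(\tau+2)$. Hence $\tau=3$ and equality holds. This is case
5) of type III.

\emph{Case 3: there is an invariant ruling, and $\iota$ acts trivially on its
base.} The horizontal part $A_1$ of $A$ is smooth, and $A_1\G=2$. Thus
$A_1(A_1+K')\ge-4$, and (\ref{eq:hodge}) gives $x=-K'A_1\ge\kappa-4$. Therefore
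\[
 4s\ge B'A_1=(\tau+2)x+2\nu\ge(\tau+2)(\kappa-4)+2\nu .
\]
If $\tau=2$, then $s=0$, while (\ref{eq:key}) gives $4(\kappa-4)+2\nu\ge0$. If
$\tau=4$, then (\ref{eq:key}) gives $4(\kappa-4)-2\nu\ge4s$, which forces
$\kappa=4$ and $\nu=s=0$. In both cases all these inequalities are equalities.
So $j=t=0$ and $W=W'$, the curve $A_1$ is a sum of two disjoint sections $S_0$
and $S_\infty$, and
\[
 -K_W\sim S_0+S_\infty+2\G .
\]
From $BS_0=BS_\infty=0$ we get $S_0^2=S_\infty^2=-k$, where
$\nu=(\tau+2)(k-2)$. Every singular fiber is a chain of kind A joining $S_0$ to
$S_\infty$, and can be contracted equivariantly from either end.

If $k=2$, we contract so that both sections acquire self-intersection $0$.
Their pencil is an invariant ruling with non-trivial action on the base. Since
$\nu=0$, we may use this ruling instead, and pass to Case 4.

If $k\ge3$, then $\tau=2$ and $B\sim4(S_0+S_\infty+k\G)$. Contract from the side
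of $S_\infty$. This presents $W$ as $\Si_k$ blown up at $2k$ points of
$S_\infty$, the zeros of a binary form $p$. Let $\xi$ be a fiber coordinate with
its zero on $S_\infty$ and its pole on $S_0$. The image of $B$ is disjoint from
$S_0$, is invariant under $\xi\mapsto-\xi$, does not contain $S_\infty$, and has
its equation in $(\xi,p)^4$. After rescaling $p$, the surface $Y$ is given by
\begin{equation}\label{eq:II}
 z^2=\xi^8+\alpha\xi^6+\beta\xi^4+\gamma p^2\xi^2+p^4,\qquad
 \iota(\xi,z)=(-\xi,-z).
\end{equation}
Putting $w=\xi^2$ and $y=\xi z$, we see that $X$ is of type II.

\emph{Case 4: there is an invariant ruling, and $\iota$ acts non-trivially on
its base.} If $\tau=2$, then $B\G=8$ and $N\G=0$. So $X\to\PP^1/\iota$ is a
hyperelliptic fibration of genus $3$, with double fibers over the two branch
points.

Let $\tau=4$. Then $\nu$ is an integer, and the left hand side of
(\ref{eq:key}) is $8\kappa-4\nu$. Moreover $L'K'=-3\kappa-\nu$ is even. Suppose
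$t'\ge2$. Since $N'$ is vertical, $\kappa\le8-t'$, and (\ref{eq:key}) leaves only
$(t',\kappa,\nu)=(2,6,1)$. This has the wrong parity. Hence $N'=0$, so $\nu$ is
even, and therefore $\kappa$ is even.

A fixed curve $A_0$ of $W'$ is vertical, and $B'A_0=-6K'A_0$ is a non-negative
multiple of $4$. So $A_0$ is a $(-2)$-curve, or a smooth fiber carrying three
centers. Let $n$ be the number of such fibers. Then $s=3n+2s_0$, and
(\ref{eq:key}) modulo $16$ shows that $\nu/2-n$ is even.

If $n\ge1$, then (\ref{eq:key}) gives $\kappa=8$, $n=1$ and $\nu=2$, and there
are just three centers. We have $W'=\Si_d$, where $D'\varDelta_0=10-4d$ is
non-negative and $L'\varDelta_0=7-3d$ is even. So $d=1$, and contracting
$\varDelta_0$ gives case 4) of type III.

If $n=0$, write $\nu=4l$ and $\kappa=8-2n_6$. By (\ref{eq:key}) no $d_i$ equals
$3$. Let there be $2n_4$ centers with $d_i=2$ and $2n_3$ odd pairs. Then
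(\ref{eq:key}) reads $l+n_4+n_6+2n_3+j=2$. Contracting $W'$ to a Hirzebruch
surface creates $2n_6$ sextuple points, and gives case 1) of type III.

In each case the invariants follow from (\ref{eq:dc}). \qed

\subsection{Fibrations of genus $3$}\label{ss:g3}

Now let $X\to\PP^1$ be a hyperelliptic fibration of genus $3$ with exactly
$r\ge2$ double fibers. Start from the quotient by the hyperelliptic involution,
and contract the vertical $(-1)$-curves orthogonal to $D$. We obtain a
presentation $(V,B,N)$ of $X$ itself, with a ruling such that $B\G=8$ and
$N\G=0$.

Continue by contracting vertical $(-1)$-curves on which the image of $D$ has
degree $1$, as long as possible. Call the result $\rho:V\to V'$. Then $D'+2K'$
is non-negative on all vertical curves and zero on $\G$, so $D'+2K'\sim m'\G$
for an integer $m'$. Lemma~\ref{lm:pairs} applies with $\tau=2$. Thus all
centers belong to odd pairs, and
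\[
 B\sim-4K_V+m'\G+\textstyle\sum e_i .
\]
Since $D'$ is nef, the singular fibers of $V'$ are of kind A or D. The divisor
$N'$ has even degree on every vertical curve, and the components of a fiber
span a unimodular lattice modulo $\G$. So the part of $N'$ in a fiber is either
zero or congruent to that fiber modulo $2$. Hence $N'$ consists of the two
components of multiplicity $1$ in each of a certain number $r'$ of fibers of
kind D.

We call a fiber of $V'$ \emph{special} in two cases: it is smooth and passes
through all four centers of two odd pairs; or it is of kind A and each of its
ends passes through both centers of an odd pair.

\begin{lemma}\label{lm:fib}
{\rm i)} The strict transform $Z$ of a special fiber is a chain with
self-intersections $(-4)$ or $(-3,-2,\dots,-2,-3)$. It is a connected component
of $B$.

{\rm ii)} Any other fiber of $V$ contains at most one curve $C$ with $K_VC>0$.
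This is a $(-3)$-curve with $BC=-2$, and is the strict transform of a
$(-1)$-curve passing through both centers of an odd pair.

{\rm iii)} The double fibers of $X$ correspond to the special fibers and to the
$r'$ fibers containing components of $N'$.
\end{lemma}

Proof. Since $D$ is nef and all $d_i$ equal $1$, an exceptional curve of $\rho$
carries at most one further center. So it has $K_VC\le0$. It is a component of
$N$ or meets $N$, so it does not lie in $B$.

Let $C$ be the strict transform of a vertical curve $C'$ through $n$ centers,
and put $x=-K'C'\in\{0,1,2\}$. Then
\[
 K_VC=n-x,\qquad DC=2x-n\ge0,\qquad BC=4x-3n .
\]
If $K_VC>0$, then $BC<0$. So $C\le B$ and $CN=0$, and $C'$ passes through both
or neither of the centers of each odd pair. Thus $(x,n)=(1,2)$ or $(2,4)$. This
proves ii), and gives the shape of $Z$. The ends of $Z$ lie in $B$. Its other
components are orthogonal to $B$, so they lie in $B$ one after another. Finally
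$BZ=-4=Z^2$, which proves i).

For iii), let $u$ be a local parameter on the base, and let $O$ be the sum of
the components of odd multiplicity in the fiber $u=0$ of $V$. The double cover
$z^2=g$ of $V$ has only rational singularities. So the fiber of $X$ is double if
and only if $u$ is a square in each analytic local ring of this cover. At a
branch point this means $u=\alpha^2$ or $u=\beta^2g$, with functions
$\alpha,\beta$ on $V$. Hence the fiber is double if and only if $O$ is a union
of connected components of $B+N$.

This condition holds for the $r'$ fibers. It holds for a special fiber too,
because there
\[
 \G=Z+(e_1+e_1')+(e_2+e_2')=Z+N_1+N_2+2(e_1'+e_2').
\]
Conversely, suppose that it holds for a fiber containing no component of $N'$.
Let $Z$ be the sum of the non-exceptional components of $O$. Then $Z$ is a union
of connected components of $B$, so $BZ=Z^2$ and $ZN=0$. For a fiber of kind D we
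would have $BZ=0$ and $Z^2=-4$. So $Z$ is the strict transform of a whole
reduced fiber. By $ZN=0$, no center is a node of that fiber. If it passes
through $n$ centers, then $8-3n=-n$. So $n=4$, and the fiber is special.
\qed\medskip

Let $V\to U$ be the contraction of the chains $Z$ of the special fibers. A chain
of $n$ curves gives the quotient of $xy=z^{2n}$ by $(x,y,z)\mapsto(-x,-y,-z)$.
The pull-back of $K_U$ is $K_V+\frac12\sum Z$. The curves $N$ and
$B_U=B-\sum Z$ lie in the smooth locus of $U$, and $D=2K_U+B_U$.

Let $b$ be the number of odd pairs other than the two on each special fiber,
and let $\Th=\sum(e+e')$ be the sum over these $b$ pairs. Then $\Th$ also lies
in the smooth locus. With $\kappa=K_U^2$ we have
\begin{equation}\label{eq:BU}
 B_U\sim-4K_U+m\G+\Th,\qquad t=b+2r,\qquad \kappa=8-a-2b-2r
\end{equation}
for some integers $m$ and $a$. Here $a\ge0$, because $K'^2\le8-2r'$ and each
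special fiber lowers $K^2$ by $4-1=3$ in passing from $V'$ to $U$. Now
(\ref{eq:dc}) gives
\begin{equation}\label{eq:inv}
 c_1^2=2\kappa+4m+3b,\qquad 2\chi=4+2\kappa+3m+2b-r,
\end{equation}
or equivalently
\begin{equation}\label{eq:dj}
 \delta=2a+5b+8(r-2),\qquad 2\kappa+m=2j+3r-2 .
\end{equation}
Thus $X$ is of type I, with indices $(a,b,r-2)$. These relations also imply
\begin{equation}\label{eq:m}
 m-r\ \text{is even},\qquad 2\kappa+m\ge4,\qquad m\ge0 .
\end{equation}
Indeed, $m<0$ would give $\kappa\ge3$. Then $r=2$, $b=0$ and $m\le-2$, so that
$c_1^2\le0$.

\section{The case $\deg\varPhi_{K_Y}=1$}\label{sec:one}

For $\chi=4$ the next proposition is proved in \cite[Section 4]{Mu}.

\begin{proposition}\label{pr:one}
The birational case of Proposition~\ref{pr:deg} does not occur.
\end{proposition}

Proof. Suppose that it does. Then $K_Y^2=3p_g(Y)-7$, and we use the following
consequences of equality in Castelnuovo's inequality \cite[\S1]{AK}. The system
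$|K_Y|$ is free, and $\mathrm{Sym}^2H^0(K_Y)\to H^0(2K_Y)$ is onto. For
$p_g(Y)\ge5$, the quadrics containing the canonical image $\bar Y$ cut out a
threefold $Q$ of minimal degree. It is a rational normal scroll or the cone over
the Veronese surface.

Let $\eta$ be the $2$-torsion class defining $Y$, and $\iota$ the covering
involution. Taking anti-invariant parts, we see that
\[
 H^0(K_X)\otimes H^0(K_X+\eta)\to H^0(2K_X+\eta)
\]
is onto. So $(\chi-1)\chi\ge4\chi-5$. Since $\chi\ge2$, this gives $\chi\ge4$ and
$c_1^2\ge7$. By Reider's theorem, $|2K_X+\eta|$ is free. Hence $|K_X|$ and
$|K_X+\eta|$ are free. This means that $\bar Y$ contains no point of the
projective space fixed by $\iota$.

If $Q$ is a scroll, it has degree $2\chi-4\ge4$, and its pencil of planes is
unique. So some plane of the pencil is invariant, and $\iota$ fixes a line of it
pointwise. This plane meets $\bar Y$ in a curve, and the curve meets the line.

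If $Q$ is the Veronese cone, $\iota$ fixes pointwise a conic of the Veronese
surface. The cone over this conic spans a $\PP^3$, in which $\iota$ fixes a
plane pointwise. Since $Q\simeq\PP(1,1,1,2)$, this cone meets $\bar Y$ in a
curve, and the curve meets the plane. Both cases give a contradiction.
\qed\medskip

{\sc Proof of Theorem~\ref{thm:str} and of the first part of
Theorem~\ref{thm:geo}.}

By \cite[Theorem 1.1]{MP1}, a regular minimal surface of general type with
$c_1^2\le3\chi$ that has an irregular unramified cover has a hyperelliptic
fibration of genus $3$ with at least four double fibers. In that case
Subsection~\ref{ss:g3} applies.

Otherwise take a non-trivial unramified Galois cover. By
Propositions~\ref{pr:deg} and~\ref{pr:one}, its canonical map has degree $2$
onto a rational surface. A group acting freely on such a surface is a power of
$\ZZ/2$ (\cite[Corollaire 5.8]{Be}, \cite[Proposition 4.1]{MP1}). So $X$ has an
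unramified double cover to which Proposition~\ref{pr:list} applies. Together
with Subsection~\ref{ss:g3}, this proves Theorem~\ref{thm:str}.

For type I we have $\delta=2a+5b+8c$. For types II and III the listed invariants
give $\delta\ge6$. Finally, a surface with $c_1^2\ge3\chi-4$ has
$\delta\ge\chi+4\ge5$. \qed

\begin{remark}\label{rem:sigma}
Let $Y\to X$ be a non-trivial unramified Galois cover. Any involution of $Y$
acting as $-1$ on $H^0(K_Y)$ is the canonical involution. The latter is central
in $\mathrm{Aut}(Y)$, so it descends to an involution $\sigma$ of $X$. By
dominating two covers by a third, we see that $\sigma$ does not depend on $Y$.
For type I it is the hyperelliptic involution, as the cover defined by two
double fibers shows.
\end{remark}

\section{The moduli spaces}\label{sec:mod}

We first construct one unirational family for each entry of
Theorem~\ref{thm:mod}. We then show that the closures of these families cover
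$\mathcal{M}$, and finally that they are disjoint. We shall use freely that
having only rational double points and a nef and big canonical class is an open
condition in flat families.

\subsection{A vanishing lemma}

Let $B$ be a reduced curve in the smooth locus of a rational surface with
rational singularities. Then $H^1(\OO(B))$ is dual to $H^0(\OO_B(K))$. If it is
non-zero, take a connected component $C$ of the support of a non-zero section of
$\OO_B(K)$. The section vanishes on $B-C$, so
\begin{equation}\label{eq:crit}
 KC_0\ge C_0(B-C)\qquad\text{for every component $C_0$ of $C$.}
\end{equation}
This is the reduced case of the criterion in \cite{CF}. In particular
$H^1(\OO(B))=0$ if $B$ is irreducible and $KB<0$.

\begin{lemma}\label{lm:van}
{\rm i)} In the situation of Subsection~\ref{ss:g3}, let $u$ be the number of
$(-3)$-curves in non-special fibers. Then $h^1(\OO_U(B_U))\le u$.

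{\rm ii)} For the surfaces of type {\rm III} found in
Proposition~\ref{pr:list}, we have $H^1(\OO_W(B))=0$.
\end{lemma}

Proof. i) Write $K=K_U$. Let $C_1,\dots,C_u$ be the $(-3)$-curves, and put
$B^*=B_U-\sum C_i$. By Lemma~\ref{lm:fib}, they lie in distinct fibers, $u\le b$,
and $C_iB^*=1$. Since $h^1(\OO_{C_i}(B_U))=1$, it suffices to show
$H^1(\OO_U(B^*))=0$.

Suppose not, and take $C\le B^*$ satisfying (\ref{eq:crit}) for $B^*$. Every
component of $C$ has $KC_0\ge0$, with equality for the vertical ones. Put
$x=-KC$. Summing (\ref{eq:crit}), we get
\begin{equation}\label{eq:up}
 x\le0,\qquad x+C(B_U-C)\le C\textstyle\sum C_i\le b .
\end{equation}
If $C$ is vertical, then $x=0$, $C^2\le-2$ and $B_UC=DC\ge0$. So
$C(B_U-C)\ge2$, whereas $C\sum C_i\le1$. Hence $C$ is not vertical.

Every horizontal component of $B_U$ has even degree over the base, because the
corresponding curve on $X$ maps birationally onto it and $X$ has a double fiber.
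So $h=C\G/2$ is an integer with $1\le h\le4$.

Let $v$ and $v_B$ be the projections of $C$ and $B_U$ to
$\langle K,\G\rangle^\perp$. Then $v_B=\sum(e-\G/2)$, the sum being over the
$2b$ terms $e$ of $\Th$. The vectors $e-\G/2$ are mutually orthogonal with square
$-1$, and $y_e=v(e-\G/2)=Ce-h$ is an integer. Therefore
$v(v_B-v)\ge\sum(y_e+y_e^2)\ge0$. We have $-KB_U=4\kappa+2m+2b$, so
(\ref{eq:prod}) yields
\[
 x+C(B_U-C)\ge R+2hb,\qquad R=(5-2h)x+h(h\kappa+2m).
\]
To contradict (\ref{eq:up}), it is enough to show $R>0$.

For $h\ge3$ this follows from $x\le0$ and from $h\kappa+2m>0$, a consequence of
(\ref{eq:m}). Let $h\le2$, and let $C_0$ be a horizontal component of $C$, with
numbers $h_0\in\{1,2\}$ and $x_0\le0$. By (\ref{eq:hodge}),
$(2h_0-1)x_0\ge h_0^2\kappa-2$. This gives $\kappa\le2$ and then
$x_0\ge h_0(\kappa-2)$. Hence $x\ge h(\kappa-2)$. With $2m\ge8-4\kappa$ we obtain
\[
 R\ge h\bigl((1-h)\kappa+4h-2\bigr)>0 .
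\]

ii) In all cases $K_W^2\ge3$. We claim that $K_WC\le0$ for each component $C$ of
$B$. Granting this, a curve $C$ as in (\ref{eq:crit}) has $K_WC=0$ and
$C^2=BC=DC\ge0$, which contradicts the index theorem.

Suppose $K_WC>0$. Then $C$ is a fixed component of $|-K_W|$, a system of
positive dimension. So $p_a(C)=h^0(K_W+C)=0$, and $\iota C\ne C$ by
Lemma~\ref{lm:free}. In each case of the list all $d_i$ are equal, so $DC\ge0$
shows that $\rho$ does not contract $C$.

In cases 2) to 5), let $\tilde A$ be the strict transform of $A$; it is disjoint
from $C$. In cases 2), 4) and 5), the class $-K_W-\tilde A$ is the pull-back of a
nef class. In case 3) it is $2H-e_5-e_6$, where $H$ is a line. In all four cases
it is non-negative on $C$, a contradiction.

In case 1) we have $K_W^2\ge4$. If $C$ is horizontal, then (\ref{eq:hodge})
applied to $Q=C+\iota C$ gives $Q(Q+K_W)<-4$, which is absurd. So $C'=\rho(C)$ is
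vertical, and passes through more than $-K'C'$ centers. It is not a
$(-2)$-curve, since $DC\ge0$. There are at most $\kappa-4$ centers in all. If
$C'$ is a $(-1)$-curve, then $\kappa\le6$, and $C'$ passes through both centers.
If $C'$ is a smooth fiber, it passes through at least three of at most four.
Either way $C'\cdot\iota C'\ge2$, which is impossible for distinct vertical
curves. \qed

\subsection{The families}\label{ss:fam}

\emph{Type I.} Let $2a+5b+8c=\delta$. Put $r=c+2$, and define $\kappa$ and $m$ by
(\ref{eq:BU}) and (\ref{eq:dj}). Then (\ref{eq:inv}) and (\ref{eq:m}) hold.
Consider the surfaces $V$ obtained from $\Si_0$ by the following steps, no center
lying on a component of $N$ created in an earlier step:
\begin{itemize}
\item $r$ times, turn a smooth fiber into $N_1+2E+N_2$, and put $N_1$, $N_2$
into $N$;
\item blow up $a$ points;
\item blow up $b$ pairs $(p,p')$, with $p'$ on the exceptional curve of $p$, and
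put $e-e'$ into $N$.
\end{itemize}
Let $\mathcal{F}_{a,b,c}$ be the family of surfaces with a presentation
$(V,B,N)$ such that $B\in|-4K_V+m\G+\Th|$ and $H^1(\OO_V(B))=0$. Here $B+N$ is
divisible by $2$, because $m-r$ is even. The family is parametrized by an open
subset of a projective bundle over a rational variety.

To see that it is not empty, put $n=\lfloor m/4\rfloor$. By (\ref{eq:m}) we have
$n\ge0$ and $\kappa+2n\ge1$, hence $r\le n+3$. Take a smooth curve of class
$(2;n+2)$ on $\Si_0$. It has genus $g=n+1$ and is tangent to $2n+4$ fibers. Choose
all centers on this curve, using $r$ of the tangent fibers for the first step
and $a+b$ distinct general fibers for the others. The strict transform $C$
satisfies $C\sim-K_V+n\G$ and $C^2=\kappa+4n\ge2g-1$.

Restricting to $C$, we find $H^1(\OO_V(iC))=0$ for $i\ge0$, and $|iC|$ is free
for $i\ge2$. If $b>0$, then $C+\Th$ is the pull-back of a smooth curve of genus
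$g$ and square at least $2g+1$, so $|C+\Th|$ is free. We have
\[
 B\sim3C+(C+\Th)+(m-4n)\G,\qquad D\sim C+(C+\Th)+(m-2n)\G .
\]
Thus $|B|$ is free and $B^2>0$. A general $B$ is smooth, irreducible and disjoint
from $N$, and $K_VB<0$. Also $D$ is nef and big. So we obtain a minimal surface
in $\mathcal{F}_{a,b,c}$ with the given invariants. It is regular by the
Kawamata--Viehweg theorem applied to $L\equiv\frac12B+\frac12N$. If $m>0$, then
$D$ is positive on every curve not in $N$, so $K_X$ is ample.

By Remark~\ref{rem:sigma}, $X$ determines $V\to\Si_0$ and $B$ up to
$\mathrm{Aut}(\Si_0)$ and countably many choices. By the Riemann--Roch theorem,
$\dim|B|=10\kappa+9m+8b$. So the number of moduli is
\[
 (2r+2a+3b)-6+(10\kappa+9m+8b)=6\chi+8-2a-3b-3c .
\]

\emph{Type II.} Take general coefficients in (\ref{eq:II}). The sections
$\xi^8$, $p^4$ and $\beta\xi^4$, for all $\beta$, have no common zero on $W$. So
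$B$ is smooth and irreducible, and misses the fixed locus. The divisor
$D\sim2(S_0+S_\infty+(2k-2)\G)$ is nef and big. The involution in (\ref{eq:II})
is free, and the surface is regular as before. The coefficients depend on
$10k+4$ parameters, and $X$ determines them up to $\mathrm{GL}_2$ and finitely
many choices. So there are $10k=5\chi+5$ moduli.
\medskip

\emph{Type III.} In case 1), take $\Si_0$ with the involution
$(x,y)\mapsto(-x,-y)$, and blow up general orbits. In the other cases, take
$\PP^2$ with a reflection or $\Si_0$ with the exchange of factors. Blow up general
points of the fixed curve, and in case 3) also one general orbit. On the
resulting surface $W$ we have $B\sim M+\iota M$, where $M$ is a sum of free
classes. Apart from pull-backs of nef classes, these are
\begin{itemize}
\item in case 1), $(1;1)-e-\iota e$, or $(1;1)-e-e'$ if $n_3=1$;
\item in cases 2) and 4), $H-e_i$;
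\item in case 3), $2H-e_1-e_2-e_5$ and $2H-e_3-e_4-e_6$;
\item in case 5), $(1;1)-e_i-e_{i+1}$ with $i\in\ZZ/5$.
\end{itemize}
So the divisors $M_0+\iota M_0$ with $M_0\in|M|$ lie in a free system of invariant
curves. Its general member $B$ is smooth and irreducible, with $B^2>0>K_WB$, and
misses $N$ and the fixed locus.

The divisor $D$ is positive on the exceptional curves not in $N$. It is a sum of
such free classes and the pull-back of an ample class, unless $n_6=2$. In that
case $W$ is a del Pezzo surface and $D=-4K_W$. So $D$ is positive on every curve
not in $N$.

The class $L$ has the form $C+\iota C$, so it has a linearization acting trivially
over the fixed points. Its negative defines a free involution of the double
cover. The quotient $X$ is regular, and $K_X$ is ample.

Since $H^1(\OO_W(B))=0$, the singularities impose independent conditions. In case
1) the space of invariant equations has dimension $85+26l-12n_3-10n_4-21n_6$. The
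centers depend on $3n_3+2n_4+2n_6$ parameters, and the centralizer of the
involution has dimension $2$. In cases 2) to 5) these three numbers are
\[
 (57,4,4),\qquad(47,6,4),\qquad(83,4,4),\qquad(36,5,3).
\]
This gives unirational families with the dimensions stated in
Theorem~\ref{thm:mod}.

\subsection{Deformation to the general members}

We use the following fact (see \cite[\S2]{LP}). If a projective surface with
quotient singularities has $H^2(T)=0$, then any deformations of its singular
points are induced by a deformation of the surface. The restriction map of
semiuniversal deformation spaces is then smooth, so the same holds equivariantly
for a finite group. By duality, $H^2(T)=0$ if $\varOmega^1\otimes K$ has no section
on the smooth locus. This holds whenever the smooth locus contains a general fiber
of a ruling, or the transform of a general line of $\PP^2$.

\begin{proposition}\label{pr:cover}
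Every surface of type {\rm I} with indices $(a,b,c)$ lies in the closure of
$\mathcal{F}_{a,b,c}$. The closures of the families of Subsection~\ref{ss:fam}
cover $\mathcal{M}$.
\end{proposition}

Proof. Let $X$ be of type I. We replace it three times by arbitrarily small
deformations.

\emph{Step 1: removing the $(-3)$-curves of the non-special fibers.} Let $U_0$ be
$U$ with the $b$ pairs of $\Th$ blown down. The successive choices of $b$ pairs on
$U_0$, away from the singular points and from $N$, form a smooth irreducible
variety $T$ of dimension $3b$. For $w\in T$, let $\mathcal{B}_w$ be the line bundle
(\ref{eq:BU}) on the blown-up surface, and put $\chi_0=\chi(\mathcal{B}_w)$.

We have $H^2(\mathcal{B}_w)=0$. So the space of pairs $(w,g)$ with
$g\in H^0(\mathcal{B}_w)$ is locally the kernel of a map of vector bundles on $T$
whose ranks differ by $\chi_0$. Each of its irreducible components therefore has
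dimension at least $3b+\chi_0$.

The pairs near the given one define deformations of $X$, with presentations as in
Subsection~\ref{ss:g3} and with the same $V'$. They have no new special fiber.
Indeed, its chain would specialize to a vertical connected component of the
reduced curve $B_U$ of canonical degree $2$, against Lemma~\ref{lm:fib} ii).

By the same lemma, each $(-3)$-curve requires that both centers of one pair lie on
one of finitely many given curves. So the points $w$ with $u$ such curves lie in a
subset of codimension $2u$. At these points $h^0(\mathcal{B}_w)\le\chi_0+u$ by
Lemma~\ref{lm:van}. The nearby pairs with $u\ge1$ thus form a set of dimension less
than $3b+\chi_0$. Hence we may assume $u=0$ and $H^1(\OO_U(B_U))=0$.

\emph{Step 2: removing the special fibers.} Contract the $2r$ components of $N$ on
$U_0$ to nodes. Deform the resulting surface trivially at these nodes, and by
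$\{xy=z^{2n}+\epsilon\}/\pm1$ at the other singular points. Then resolve the nodes,
and blow up the $b$ pairs along sections. We get a smoothing of $U$ in which $N$
persists and $2K$ is relatively Cartier.

The divisor $K_V+L$ is orthogonal to the components of each $Z$, so it descends to
a line bundle on $U$. Thus near the singular points the double cover is the index
one cover. Since $H^1(\OO_U)=H^2(\OO_U)=0$, line bundles extend uniquely over the
smoothing. This applies to $K+L$, $\G$ and $B_U$, and the relations among them
persist. The sections of $\G$ and of $B_U$ extend, because their first cohomology
vanishes. So the ruling and the double cover extend, the latter being
$xy=z^{2n}+\epsilon$ over the singular points. We may therefore assume that $U=V$
is smooth, that $r'=r$, and that $H^1(\OO_V(B))=0$. The numbers $a$, $b$, $r$, $m$
are unchanged.

\emph{Step 3: moving the centers.} By the description of the fibers of kind D, $V$
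now arises from some $\Si_d$ by the three steps of Subsection~\ref{ss:fam}. The two
ways of contracting a fiber $N_1+2E+N_2$ differ by an elementary transformation, so
we may take $d$ even. Deform $\Si_d$ to $\Si_0$, carrying the centers along. The
curve $B$ follows, since $H^1(\OO_V(B))=0$. This proves the first assertion.

For the second, it remains to consider the surfaces of types II and III found in
Proposition~\ref{pr:list}. For type II, the surface $W$ is the minimal
desingularization of the conic bundle $\xi\xi'=p$. The double covers of these conic
bundles defined by (\ref{eq:II}) form a flat family over the space of coefficients
with $p\ne0$. So $X$ is a limit of general members.

Let $X$ be of type III, and suppose that $W$ has fixed $(-2)$-curves. They are
disjoint from each other and from $B+N$, and are vertical or contracted by $\rho$.
Contract them to nodes $xy=z^2$, on which $\iota$ acts by $-1$. As in Step 2, smooth
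these nodes equivariantly while keeping $N$. The bundle $L$ extends, and by
Lemma~\ref{lm:van} so does the invariant equation of $B$. We obtain a deformation of
$(Y,\iota)$, hence of $X$.

The new presentation has no fixed $(-2)$-curve, since $\iota$ acts freely on the
Milnor fibers. It is minimal, since the limit of a $(-1)$-curve orthogonal to $D$
would contain such a curve. Apply Proposition~\ref{pr:list} to the new surface. If
the outcome is type I or II, we are done. So we may assume that $X$ is of type III
and that $W$ has no fixed $(-2)$-curve. In particular $s_0=0$.

In cases 2) to 5), all fixed centers now lie on $A$. Move them along $A$, and move
the remaining orbit in case 3), into general position. The invariant curve $B$
follows by Lemma~\ref{lm:van}.

In case 1), we have $A=0$ and $s=0$, so all fixed points are isolated. A vertical
$(-1)$-curve $E$ of $W'$ is then disjoint from $\iota E$, since otherwise there
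would be a fixed curve. So $W$ is a blowing-up of some $\Si_d$ along free orbits. An
involution of $\Si_d$ with only isolated fixed points requires $d$ even. In suitable
charts glued by $x_0=1/x_1$ and $y_0=x_1^dy_1$, it is
$(x_i,y_i)\mapsto(-x_i,-y_i)$; see \cite[Remark 1]{Mu}. For $d\ge2$, the gluing
$y_0=x_1^dy_1+\epsilon x_1$ deforms $\Si_d$ equivariantly to $\Si_{d-2}$. So we can
reach $\Si_0$ with general orbits, and again $B$ follows. \qed\medskip

{\sc Proof of Theorem~\ref{thm:mod}.}

By Proposition~\ref{pr:cover}, it remains to show that the closures of our families
are pairwise disjoint, and to compute the fundamental groups.

Let $\bar X$ be the canonical model of $X$, and $\sigma$ the involution of
Remark~\ref{rem:sigma}. Let $t(X)$ be the number of isolated fixed points of
$\sigma$ on $X$, and put
\[
 \mu(X)=-\sum(-1)^i\dim\mathrm{Ext}^i(\varOmega^1_{\bar X},\OO_{\bar X})^\sigma .
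\]
We claim that both numbers are constant in a family of canonical models over a small
disk. An unramified double cover of the central fiber extends over the family. The
relative automorphism scheme of a family of canonical models is finite. So after a
base change, the canonical involutions of the general covers extend to an involution
of the family of covers. It acts as $-1$ on the direct image of the relative
dualizing sheaf, hence on $H^0(K)$ of every fiber. By Remark~\ref{rem:sigma}, it
induces $\sigma$ on every member of the original family.

The holomorphic Lefschetz formula for $\OO_X$ and $2K_X$ gives
\[
 t(X)=\mathrm{tr}\bigl(\sigma\,|\,H^0(2K_X)\bigr)+3(1-p_g),
\]
so $t(X)$ is constant. The fibers are reduced local complete intersections. So the
groups $\mathrm{Ext}^i$ are computed by an equivariant perfect complex on the disk,
and $\mu(X)$ is constant too.

Suppose that $K_X$ is ample, and let $(V,B,N)$ be the presentation of $X$ given by
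$\sigma$. Then
\[
 \mu(X)=-\chi\bigl(T_V(-\log(B+N))\bigr)
       =-\chi\bigl(T_V(-\log N)\bigr)+\chi(\OO_B(B)).
\]
The same formula holds with the presentation of $Y$, if we take $\iota$-invariant
parts. For our families of types I and III, the first term is the number of
parameters of the centers minus the dimension of the group. The second is the
dimension of the linear system in which $B$ moves. So $\mu$ equals the dimension of
the family whenever a member has ample canonical class.

If $m=0$ for a family of type I, then $r=2$ and $a+2b\le2$. So $\delta\le5$, and
there is only one family with these invariants. In all other cases a family of type
I has
\[
 t=4+b+2c,\qquad \mu=6\chi+8-\delta+2b+5c .
\]
These numbers determine $(a,b,c)$.

For types II and III, $t(X)$ is the number of isolated fixed points of $\iota$ on $W$
plus half the number of components of $N$. For type II this gives
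$t=2k=\delta\ge6$. For type I, the equality $t=\delta$ would force $a+2b+3c=2$, hence
$\delta\le5$. For type III we get $t=4+n_3$ in case 1), and $t=5$ in the other cases.
So type II is separated from the others.

The fifteen families of type III have distinct invariants $(\chi,c_1^2)$. A family of
type I with the same $\chi$, $c_1^2$ and $t$ as one of them has $c=0$ and $b=t-4$. In
case 1), its $\mu$ is smaller than that of the type III family by $4+4l-n_6>0$. In
cases 2) to 5), its $\mu$ is $57$, $49$, $79$, $39$, against $56$, $48$, $82$, $37$.
Hence all the closures are disjoint, and they are the connected components of
$\mathcal{M}$.

It suffices to compute $\pi_1$ for general members. Put $S=X$ for type I, and $S=Y$
for types II and III. The presentation of $S$ has $B$ smooth and irreducible with
$B^2>0$, and has a ruling for which $N$ is vertical. The ruling induces a
hyperelliptic fibration of $S$; let $F$ be a general fiber.

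The curve $R\subset S$ over $B$ is smooth and connected, with $R^2>0$. So
$\pi_1(R)\to\pi_1(S)$ is onto by Nori's weak Lefschetz theorem \cite{No}, and the
preimage of $R$ in the universal cover is connected. The involution of $S$ therefore
has a lift fixing this preimage pointwise. The group $\pi_1(F)$ is generated by loops
consisting of a path between two Weierstrass points followed by the inverse of its
conjugate. Such loops lift to closed loops, so $\pi_1(F)$ maps trivially to
$\pi_1(S)$.

Thus $\pi_1(S)$ is the orbifold fundamental group of the base, the orbifold structure
being given by the multiple fibers \cite{X2}. For type I there are exactly $c+2$ of
these, all double. For types II and III there is none, since every fiber of the ruling
has a component of multiplicity $1$ not contained in $B+N$. \qed

\section{Surfaces with given invariants}\label{sec:ex}

{\sc Proof of the second part of Theorem~\ref{thm:geo}.}

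We use bidouble covers of $\Si_0$ with singular branch data, as in Catanese
\cite{Ca}. Lorenzo \cite{Lo} used covers of this kind to realize invariants with
$c_1^2\le8\chi-8$. Here we must also keep two double fibers.

Let $D_1$ be a sum of $r\ge2$ distinct fibers. Let $D_2$ and $D_3$ have classes
$(2;k_2)$ and $(4;k_3)$, where $r$, $k_2$, $k_3$ have the same parity and
$k_2+k_3\ge2$. Suppose that all three curves pass simply through $s$ points $P_i$, and
let $E_i$ be the exceptional curves over these points. Suppose that the strict
transforms are smooth and their sum has normal crossings. The bidouble cover $X$
branched along them is then smooth, and $2K_X$ is the pull-back of
\[
 (2;\ell)-\textstyle\sum E_i,\qquad \ell=r+k_2+k_3-4 .
\]
The three classes $\frac12(D_i+D_{i'})$ are ample on $\Si_0$, and their adjoint classes
are not changed by the blowing-up. Hence $q(X)=0$, and
\begin{equation}\label{eq:bi}
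 c_1^2=4\ell-s,\qquad 8\chi-c_1^2=4k_2+8k_3+s,\qquad \delta=8(r-2)+4k_2-3s .
\end{equation}
A fiber in $D_1$ containing no $P_i$ gives a double fiber of $X\to\PP^1$. Two such
fibers give non-trivial $2$-torsion.

Now let $\chi$ and $c_1^2$ be given. Choose $s\in\{0,1,2,3\}$ with $c_1^2+s$ divisible
by $4$. Then $(8\chi-c_1^2-s)/4$ is an integer, at least $2$. Write it as $k_2+2k_3$,
with $0\le k_2\le3$ and with $k_3\ge0$ of the same parity as $k_2$. Then
$k_2+k_3\ge2$. Define $r$ by the first equation of (\ref{eq:bi}). It has the right
parity because $\chi$ is an integer. Running through the values of $s$ and $k_2$ in
the last equation of (\ref{eq:bi}), we find that for $\delta\ge0$,
\[
 r\ge2+\lceil s/2\rceil\qquad\text{unless}\qquad\delta\in\{1,2,3,4,5,11\}.
\]

Assume first that this inequality holds. Choose $P_1$ and $P_2$ on one fiber. Choose
$P_3$ general if $k_2>0$, and general on the horizontal line through $P_1$ if $k_2=0$.
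Use the first $s$ of these points. Then two fibers of $D_1$ can be kept away from them.

Take $D_2$ and $D_3$ general through the points. If $k_i=0$, which happens for at most
one $i$, then $D_i$ is a union of distinct horizontal lines. If $k_i>0$, its strict
transform moves in a free system. Indeed, $|(2;1)-E_1-E_2|$ is free and maps
birationally onto a quadric cone, so it stays free when a general $P_3$ is imposed. For
either choice of $P_3$, the class
\[
 (2;2)-E_1-E_2-E_3=\bigl((1;1)-E_1\bigr)+\bigl((1;1)-E_2-E_3\bigr)
\]
is free, and $k_2=0$ implies $k_3\ge2$. So Bertini's theorem gives the required normal
crossings. We have $\ell\ge1$, and $\ell\ge2$ if $s=3$. The same free systems therefore
show that $K_X$ is nef. Thus $X$ is the required surface.

If $\delta=2$, $4$ or $5$, then $j=(\chi+1-\delta)/3$ is an integer. It is non-negative,
because $\chi\ge2$. So the surface exists by Theorem~\ref{thm:mod}.

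Finally let $\delta=11$. Then $\chi\ge4$. The pair $(\chi+1,c_1^2+1)$ has $\delta=6$, and
corresponds to $(r,k_2,s)=(3,1,2)$ with $k_3\ge3$. In its construction, require in
addition that $D_2$ pass through a general point $P$, and that $D_3$ have a triple point
there. Blow up $P$ too, and add the exceptional curve $E$ to $D_1$. The strict transform
of $D_3$ has the free class
\[
 \bigl((1;1)-E-E_1\bigr)+\bigl((1;1)-E-E_2\bigr)+\bigl((1;1)-E\bigr)+(1;k_3-3).
\]
So the cover is again smooth. Now $2K_X$ is the pull-back of the nef class
$(2;k_3)-E_1-E_2-E$, and $c_1^2$ drops by $1$. The free adjoint system
$|K_{\Si_0}+\frac12(D_2+D_3)|$ acquires one simple base condition, and the cohomology of
the other two adjoint classes is unchanged. Hence $p_g$ drops by $1$ and $q$ remains $0$.
The two double fibers survive, and the proof is complete. \qed

\end{document}
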